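# Domination Problems in Classes of Bounded VC-Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the parameterized complexity of domination on arbitrary hereditary classes of graphs. We show that set cover, and with it distance-$d$ dominating set, has a fixed-parameter approximation algorithm with *constant* ratio whenever the VC-dimension is bounded. To our knowledge, the best ratio previously available in this generality was $\mathcal{O}(\log k)$. If any $m$ of the sets have $\mathcal{O}(m^\rho)$ non-empty Venn regions, our ratio is $\lfloor\rho\rfloor+1$. Under the exponential time hypothesis this is optimal for every $\rho\ge 1$, already for dominating set. We also show that bounded VC-dimension places the exact problem in $W[1]$. The outcome is a dichotomy for every $d$ and every hereditary class. Either red-blue distance-$d$ domination lies in $W[1]$ and has a constant-factor fixed-parameter approximation, or it is $W[2]$-complete and, unless $\mathrm{FPT}=W[1]$, has no fixed-parameter approximation with any ratio depending on $k$.

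## 1 Introduction

A set $X$ of vertices *$d$-dominates* a set $W$ if every vertex of $W$ is within distance $d$ of $X$. The distance-$d$ dominating-set problem asks for $k$ vertices that $d$-dominate the whole graph. In its *red-blue* form, the input also specifies which vertices may be chosen and which must be dominated. These problems are instances of set cover, and on general graphs they are about as hard as parameterized problems get. They are $W[2]$-complete, and unless $\mathrm{FPT}=W[1]$, no algorithm running in time $f(k)\cdot n^{\mathcal{O}(1)}$ approximates them within any computable function of $k$ [21].

Dawar and Kreutzer [11] asked how large a class of graphs can be before domination becomes intractable on it, and proved fixed-parameter tractability on all nowhere-dense classes. For classes closed under subgraphs, with $d$ as part of the parameter, this is the limit [13]. For *hereditary* classes, which need only be closed under induced subgraphs, much more is tractable. First-order model checking is now known to be fixed-parameter tractable on all monadically dependent classes [14]. Dominating set is also tractable on biclique-free classes [29], and on classes with suitable Helly-type properties [16, 8]. On the other hand, it is $W[1]$-hard on classes as simple as unit square graphs [23].

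All the classes just named, including the hard one, have neighbourhoods of bounded VC-dimension. Under this hypothesis alone, set cover has a polynomial-time $\mathcal{O}(\log k)$-approximation based on $\varepsilon$-nets [7, 15]. The logarithm cannot be removed from the $\varepsilon$-net bound [27], and no constant ratio is possible in polynomial time, under a standard complexity assumption [22]. The exact problem is $W[1]$-hard even in dimension two [6]. What fixed-parameter time is known to offer is a set of size $k$ that covers *almost* all elements [2].

Our main result is that fixed-parameter time also suffices to cover *all* elements with $\mathcal{O}(k)$ sets. If any $m$ sets have $\mathcal{O}(m^\rho)$ non-empty Venn regions, then a deterministic algorithm achieves the ratio $\lfloor\rho\rfloor+1$ in time $2^{\mathcal{O}(k\log k)}n^{\mathcal{O}(1)}$ (Theorem 4.1). This gives a constant ratio for dominating set on every hereditary class with $2^{o(n^2)}$ graphs of order $n$. We show that the ratio is optimal for every $\rho\ge1$ under the exponential time hypothesis, ETH (Theorem 5.5). Thus the optimal ratio for linear neighbourhood complexity is $2$, for quadratic complexity it is $3$, and so on.

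Our second result is that bounded VC-dimension puts the exact problem in $W[1]$ (Theorem 4.4). This was known for intersection graphs of semi-algebraic sets [3], by a geometric argument. Together, the two results classify red-blue distance-$d$ domination on all hereditary classes (Theorem 5.2). One threshold separates $W[1]$ from $W[2]$-completeness, and the same threshold separates constant ratios from total inapproximability. In particular, there is no hereditary class on which the best fixed-parameter ratio grows like $\log k$.

The algorithm uses no decomposition of the graph. We take the approximation scheme of Badanidiyuru, Kleinberg and Lee [2] and amplify it by multiplicative weights, as in [7]. This yields a list of candidate solutions such that each element is missed by only a tiny fraction of the list. The key observation is that a constant number of these candidates must already cover everything. The counting behind it is related to Matoušek's fractional Helly theorem [25]. Membership in $W[1]$ rests on an argument of Frankl and Pach [17] about null designs.

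Section 2 fixes terminology and lists the results we use. Section 3 constructs and analyses the list of candidates. Section 4 proves the two upper bounds, and Section 5 proves the lower bounds and the dichotomy. Section 6 treats further domination problems.

## 2 Preliminaries

We write $[m]$ for $\{1,\dots,m\}$ and $N_d(v)$ for the set of vertices at distance at most $d$ from $v$. A *set system* $\mathcal{S}$ is an indexed family of subsets of a finite universe $U$, and its size is $n=|\mathcal{S}|+|U|$. A family $\mathcal{F}$ of subsets of $[m]$ *shatters* $I\subseteq[m]$ if every subset of $I$ has the form $T\cap I$ with $T\in\mathcal{F}$.

**2.1 Definition** (types, dimension, growth). *The* type *of an element $u$ over sets $S_1,\dots,S_m$ is $\{i : u\in S_i\}$.*

1. *$\mathcal{S}$ has* dimension *at most $D$ if there are no $D+1$ sets of $\mathcal{S}$ over which all $2^{D+1}$ types occur.*
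2. *$\mathcal{S}$ has* growth *$(c,\rho)$ if, for all $m\ge1$, at most $c\,m^\rho$ types occur over any $m$ sets of $\mathcal{S}$.*

*The* $d$-dimension *and* $d$-growth *of a graph $G$ are those of the system $(N_d(v))_{v\in V(G)}$. A class has a given bound on either if all its members do.*

The dimension is the VC-dimension of the dual system. For neighbourhoods in a graph the primal and dual systems coincide. The $1$-growth is also known as neighbourhood complexity. Both bounds are preserved when sets or elements are deleted from a system. We always assume $c\ge1$.

**2.2 Theorem.**

1. (Sauer, Shelah; see [24]) *A family of subsets of $[m]$ that shatters no set of size $D+1$ has at most $\sum_{i\le D}\binom{m}{i}$ members.*
2. (Haussler [20], with Assouad's duality bound; see [24]) *For every $D$ there are $C$ and $V$ with the following property. Let $\mathcal{S}$ have dimension at most $D$, let $\nu$ be a probability measure on $U$, and let $0<\eta\le1$. If $\mathcal{P}\subseteq\mathcal{S}$ satisfies $\nu(S\,\triangle\,S')>\eta$ for all distinct $S,S'\in\mathcal{P}$, then $|\mathcal{P}|\le(C/\eta)^V$.*

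By the first part, dimension $D$ implies growth $(2^D,D)$. Conversely, growth $(c,\rho)$ bounds the dimension, since a dimension $D\geq 1$ must satisfy $2^D\le cD^\rho$.

SET COVER asks whether at most $k$ sets of $\mathcal{S}$ cover $U$. Our central graph problem is the following special case.

> RED-BLUE DISTANCE-$d$ DOMINATING SET
> *Input:* A graph $G$, sets $R,W\subseteq V(G)$, and $k\ge1$
> *Parameter:* $k$
> *Problem:* Is there a set $X\subseteq R$ of at most $k$ vertices that $d$-dominates $W$?

The case $R=V(G)$ is the problem solved in [11]. The case $R=W=V(G)$ and $d=1$ is DOMINATING SET.

**2.3 Definition.** *A* fixed-parameter $\alpha$-approximation *runs in time $f(k)\cdot n^{\mathcal{O}(1)}$, for a computable $f$. It either returns a solution of size at most $\alpha k$, or correctly reports that no solution of size at most $k$ exists.*

**2.4 Example.**

1. Nowhere-dense classes have bounded $d$-dimension for each $d$ [1]. So do monadically dependent classes, since distance at most $d$ is first-order definable.
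2. A hereditary class has bounded $1$-dimension if, and only if, it omits some bipartite graph, some split graph and some co-bipartite graph [4]. This holds for every hereditary class with $2^{o(n^2)}$ graphs of order $n$.
3. Suppose vertices are points of $\mathbb{R}^s$ and adjacency is a fixed semi-algebraic relation. The bound on sign patterns of polynomials [24] gives $1$-growth $(c,s)$ for some $c$. For intersection graphs of segments or axis-parallel rectangles in the plane, $s=4$.
4. Graphs with no $K_h$ minor have $d$-dimension at most $h-1$, whatever the value of $d$ [5].

## 3 Computing Near-Covers

In this section $\mathcal{S}$ is a set system of dimension at most $D$, and the implicit constants in the dependence on $k$ and $\delta$ may depend on $D$. We allow the sets to carry non-negative costs.

A *selection* is a subfamily of at most $k$ sets. It *misses* an element if none of its members contains that element. We write $\mathrm{opt}$ for the least cost of a selection that covers $U$, with $\mathrm{opt}=\infty$ if there is none.

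The first step is to cover most of a given measure. An approximation scheme for this task appears in [2]. We include a short proof of the form we need.

**3.1 Lemma.** *Given a probability measure $\nu$ on $U$ and $0<\delta<1$, one can do one of the following in time $(2k/\delta)^{\mathcal{O}(k)}$ times a polynomial in the input size: report correctly that $\mathrm{opt}=\infty$, or find a selection of cost at most $\mathrm{opt}$ that misses a set of measure at most $\delta$.*

*Proof.* Scan the sets in order of non-decreasing cost. Put $S$ into a family $\mathcal{P}$ if $\nu(S\,\triangle\,S')>\delta/k$ for every $S'$ already in $\mathcal{P}$. By Theorem 2.2, $|\mathcal{P}|\le(Ck/\delta)^V$. Every set $S$ has a representative $S'\in\mathcal{P}$ that costs no more than $S$ and satisfies $\nu(S\,\triangle\,S')\le\delta/k$.

Try all selections from $\mathcal{P}$, and return the cheapest one that misses measure at most $\delta$. If some selection covers $U$, replacing its members by their representatives gives such a selection without increasing the cost. Hence the search fails only if $\mathrm{opt}=\infty$. □

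Next we turn this guarantee on average into one for each individual element.

**3.2 Lemma.** *Given $0<\delta<1$, let $T=\lceil 2\delta^{-1}\log_2 n\rceil$. In time $(2k/\delta)^{\mathcal{O}(k)}n^{\mathcal{O}(1)}$ one can either report correctly that $\mathrm{opt}=\infty$, or find selections $X_1,\dots,X_T$, each of cost at most $\mathrm{opt}$, such that every element is missed by at most $2\delta T$ of them.*

*Proof.* Give every element weight $1$. In round $j$, apply Lemma 3.1 to the normalised weights to obtain $X_j$, and double the weight of every element that $X_j$ misses. If any round reports $\mathrm{opt}=\infty$, report the same.

Each round multiplies the total weight by at most $1+\delta$. So an element that is missed $r$ times satisfies $2^r\le n(1+\delta)^T$. It follows that
$$r\le\log_2 n+\delta T\log_2 e\le 2\delta T. \qquad\square$$

The next lemma says that either a few of these selections form a cover, or they exhibit many different types.

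**3.3 Lemma.** *Let $1\le t\le M$ and $\gamma<M^{-(t+1)}$. Suppose that every element is missed by at most $\gamma T$ of the selections $X_1,\dots,X_T$. Then at least one of the following holds.*

1. *Some $t$ of the selections, not necessarily distinct, together cover $U$.*
2. *There are indices $j_1,\dots,j_M$, and an element $u_I$ for each $t$-element set $I\subseteq[M]$, such that $X_{j_i}$ misses $u_I$ if, and only if, $i\in I$.*

*Proof.* Suppose the first statement fails. For every $t$-tuple of indices, fix an element missed by all the corresponding selections. Choose $j_1,\dots,j_M\in[T]$ independently and uniformly at random. Let $u_I$ be the element fixed for the tuple $(j_i)_{i\in I}$.

If $i\in I$, then $X_{j_i}$ misses $u_I$ by construction. If $i\notin I$, then $j_i$ is independent of $u_I$, so $X_{j_i}$ misses $u_I$ with probability at most $\gamma$. There are at most $M^{t+1}$ pairs $(I,i)$. Hence, with positive probability, no selection $X_{j_i}$ misses an element $u_I$ with $i\notin I$. □

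## 4 Distance-$d$ Dominating Set

We can now prove the main result.

**4.1 Theorem.** *Fix $c\ge1$ and $\rho\ge0$, and let $t=\lfloor\rho\rfloor+1$. On set systems of growth $(c,\rho)$,* SET COVER *has a deterministic fixed-parameter $t$-approximation running in time $2^{\mathcal{O}(k\log k)}n^{\mathcal{O}(1)}$. If the sets have costs, the cover returned also has cost at most $t\cdot\mathrm{opt}$. In particular, dimension $D$ gives the ratio $D+1$.*

*Proof.* Let $M$ be the least positive integer with
$$(M/t)^t>c\,(kM)^\rho .$$
Then $M>t$. Since $t>\rho$, such an $M$ exists and is bounded by a polynomial in $k$.

The dimension is bounded in terms of $c$ and $\rho$, so we may apply Lemma 3.2 with $\delta=1/(4M^{t+1})$. If it reports $\mathrm{opt}=\infty$, we are done. Otherwise, try all $t$-tuples of the selections $X_1,\dots,X_T$ and return one whose union covers $U$. This union has at most $tk$ sets and cost at most $t\cdot\mathrm{opt}$.

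It remains to show that such a tuple exists. Lemma 3.3 applies with $\gamma=2\delta$. Suppose its second alternative holds. The selections $X_{j_1},\dots,X_{j_M}$ contain at most $kM$ sets in total. The type of $u_I$ over these sets determines which selections miss $u_I$, and therefore determines $I$. So the number of types is at least
$$\binom{M}{t}\ge(M/t)^t>c\,(kM)^\rho,$$
which contradicts the growth bound. Hence the first alternative holds.

Since $1/\delta$ is polynomial in $k$, Lemma 3.2 runs within the stated time. The final search examines $T^t=(k\log n)^{\mathcal{O}(1)}$ tuples. □

Applying the theorem to the sets $N_d(v)\cap W$, for $v\in R$, gives the following.

**4.2 Corollary.** *On any class of $d$-growth $(c,\rho)$,* RED-BLUE DISTANCE-$d$ DOMINATING SET *has a fixed-parameter $(\lfloor\rho\rfloor+1)$-approximation. So does the distance-$d$ dominating-set problem.*

The radius $d$ enters only through the growth bound. If that bound holds for all $d$, as in Example 2.4(4), then $d$ may be part of the input.

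The same algorithm is exact whenever the second alternative of Lemma 3.3 can be excluded for $t=1$. On a nowhere-dense class, Lemma 4.2 of [11] does this. It says that every sufficiently large set $W'$ contains a vertex $w$ such that any $k$ vertices that $d$-dominate $W'\setminus\{w\}$ also $d$-dominate $w$. For large $M$, this fails for the set $W'=\{u_{\{1\}},\dots,u_{\{M\}}\}$ of the second alternative. So one of the selections $X_j$ is itself a solution, and we recover the theorem of Dawar and Kreutzer.

We turn to the exact problem in general. To place it in $W[1]$, we must verify a guessed solution without inspecting all of $U$. The following lemma shows that intersections of boundedly many sets determine the whole Venn diagram. For a function $f$ on the subsets of $[k]$, put $\hat f(I)=\sum_{T\supseteq I}f(T)$.

**4.3 Lemma.** *Let $f$ and $g$ be integer-valued functions on the subsets of $[k]$, and suppose that neither support shatters a set of size $D+1$. If $\hat f(I)=\hat g(I)$ whenever $|I|\le 2D+1$, then $f=g$.*

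*Proof.* We follow the argument of [17]. Suppose that $h=f-g$ is non-zero. Then $\hat h$ is non-zero at any maximal member of the support of $h$. Let $I$ be inclusion-minimal with $\hat h(I)\ne0$. By hypothesis, $|I|\ge 2D+2$. For every $J\subseteq I$, inclusion-exclusion and the minimality of $I$ give
$$\sum_{T:\,T\cap I=J}h(T)=\sum_{K:\,J\subseteq K\subseteq I}(-1)^{|K\setminus J|}\,\hat h(K)=\pm\hat h(I)\neq0 .$$
So the support of $h$ shatters $I$, and hence shatters a set $I'$ of size $2D+2$.

This support is contained in the union of the supports of $f$ and $g$. By Theorem 2.2, the number of its traces on $I'$ is at most
$$2\sum_{i\le D}\binom{2D+2}{i}<2^{2D+2},$$
a contradiction. □

We use the machine characterisation of $W[1]$ due to Chen, Flum and Grohe [9]. A problem is in $W[1]$ if it is decided by a random access machine in two phases. The first is a deterministic fixed-parameter computation. The second consists of at most $h(k)$ steps, for a computable $h$, in which the machine may guess numbers of size at most $h(k)\cdot n^{\mathcal{O}(1)}$.

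**4.4 Theorem.** *For every $D$,* SET COVER *on systems of dimension at most $D$ is in $W[1]$.*

*Proof.* In the deterministic phase, compute the size of every intersection of at most $2D+1$ sets, where the empty intersection is $U$. Store these numbers in nested arrays, so that a look-up takes $\mathcal{O}(D)$ steps. This takes polynomial time.

In the second phase, guess sets $S_1,\dots,S_k$, with repetitions allowed, and a number $g(T)\in\{0,\dots,n\}$ for each $T\subseteq[k]$. Accept if the following conditions hold:

1. the support of $g$ shatters no set of size $D+1$;
2. $\hat g(I)=\bigl|\bigcap_{i\in I}S_i\bigr|$ for all $I\subseteq[k]$ with $|I|\le 2D+1$;
3. $g(\varnothing)=0$.

The number of steps in this phase depends only on $k$.

Let $f(T)$ be the number of elements of type $T$ over $S_1,\dots,S_k$. Then $f$ satisfies conditions 1 and 2. By Lemma 4.3, it is the only function that does. So some choice of $g$ is accepted exactly when $f(\varnothing)=0$, that is, when $S_1,\dots,S_k$ cover $U$. □

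With the hardness result of [6], the problem is $W[1]$-complete for every $D\ge2$.

## 5 Lower Bounds

We first show that bounded dimension is necessary for both results of Section 4. Unbounded dimension means that every instance of set cover occurs somewhere in the class. We need to be able to find it efficiently.

For this we use the theorem of Nešetřil and Rödl [26], in the following form. Consider finite bipartite graphs with marked sides and a linear order on the vertices. For any two such graphs $A$ and $B$ and any $r$, there is a third, $B^*$, with this property: for every $r$-colouring of the induced copies of $A$ in $B^*$, some induced copy of $B$ has all its copies of $A$ of one colour.

**5.1 Lemma.** *Let $\mathcal{C}$ be a hereditary class of unbounded $d$-dimension. There is a polynomial-time algorithm which, given a bipartite graph $B$ with sides $P$ and $Q$, computes a graph $G\in\mathcal{C}$ and a map $h:P\cup Q\to V(G)$ such that, for all $p\in P$ and $q\in Q$,*
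$$\mathrm{dist}^G(h(p),h(q))\le d\iff pq\in E(B).$$

*Proof.* The *terms* of $B$ are its vertices and the triples $(p,q,i)$ with $pq\in E(B)$ and $0<i<d$. A *realisation* of $B$ is a map $h$ from the terms to the vertices of some $G\in\mathcal{C}$ with two properties:

- for each edge $pq$, consecutive members of the sequence $h(p),h(p,q,1),\dots,h(p,q,d-1),h(q)$ are equal or adjacent;
- for each non-edge $pq$, the distance from $h(p)$ to $h(q)$ exceeds $d$.

Every $B$ has a realisation. Indeed, some $G\in\mathcal{C}$ has $|P|$ vertices over whose $d$-neighbourhoods all types occur. Map $P$ to these vertices, map each $q$ to a vertex of the required type, and add the connecting walks.

A realisation restricts to every induced subgraph of $B$. It also remains a realisation if $G$ is replaced by the subgraph induced on the image of $h$, since distances can only increase and $\mathcal{C}$ is hereditary.

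Now order the vertices of $B$. For an induced subgraph $A$ with at most four vertices, its *diagram* records which of its terms have equal images and which have adjacent images. There are finitely many isomorphism types of ordered graphs $A$, and finitely many diagrams for each. Apply the Nešetřil-Rödl theorem once for each type, with diagrams as colours, and realise the resulting large graph. Restricting to a homogeneous copy gives a realisation of $B$ in which the diagram of $A$ depends only on the isomorphism type of $A$. We say that this realisation follows a *table*, namely a map from isomorphism types to diagrams.

There are only finitely many tables. If each of them failed for some ordered $B$, then all of them would fail for the disjoint union of these graphs. So one table works for every $B$, and we build it into the algorithm.

Given $B$, order it arbitrarily and list its terms. Any two terms involve at most four vertices, so the table says whether their images are equal, adjacent or neither. This determines, in polynomial time, the graph induced on the image of $h$. □

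**5.2 Theorem.** *Let $d\ge1$, let $\mathcal{C}$ be a hereditary class, and consider* RED-BLUE DISTANCE-$d$ DOMINATING SET *on $\mathcal{C}$.*

1. *If $\mathcal{C}$ has bounded $d$-dimension, the problem is in $W[1]$ and has a fixed-parameter approximation with constant ratio.*
2. *Otherwise the problem is $W[2]$-complete. Moreover, unless $\mathrm{FPT}=W[1]$, it has no fixed-parameter $g(k)$-approximation for any computable $g$.*

*Proof.* The first part follows from Theorems 4.1 and 4.4. For the second, apply Lemma 5.1 to the incidence graph of a set system, with $P=\mathcal{S}$ and $Q=U$. Put $R=h(P)$ and $W=h(Q)$. This reduction from SET COVER preserves the optimum. SET COVER is $W[2]$-complete, and it has no fixed-parameter $g(k)$-approximation unless $\mathrm{FPT}=W[1]$ [21]. Membership in $W[2]$ holds because our problem is a special case of SET COVER. □

For the unannotated problem we obtain the following.

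**5.3 Corollary.** *Let $\mathcal{C}$ be a hereditary class that omits some co-bipartite graph. If $\mathcal{C}$ contains all bipartite graphs or all split graphs, the conclusions of Theorem 5.2(2) hold for* DOMINATING SET *on $\mathcal{C}$. Otherwise, those of Theorem 5.2(1) hold.*

*Proof.* In the second case the $1$-dimension is bounded, by Example 2.4(2).

For the first case, take the incidence graph of a set system with $U\neq\varnothing$ in which every element lies in some set. In a dominating set, any element can be replaced by a set containing it. If we make the sets into a clique, we get a split graph whose domination number is the minimum size of a cover. If instead we add a vertex adjacent to all sets and attach a pendant vertex to it, we get a bipartite graph whose domination number is one larger. □

It remains to show that the ratio in Theorem 4.1 cannot be improved. A *label cover* instance is a bipartite multigraph with sides $A$ and $B$, an alphabet $\Sigma_v$ for each vertex $v$, and a map $\pi_e:\Sigma_a\to\Sigma_b$ for each edge $e=ab$. A labelling satisfies $e$ if $\pi_e$ sends the label of $a$ to that of $b$. The *value* of the instance is the largest fraction of edges that one labelling satisfies.

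**5.4 Lemma.** *Assume ETH. For every $\eta>0$ and every integer $s\ge1$ there is a $\Delta$ such that the following is not fixed-parameter tractable, with parameter $|A|+|B|$: given a label cover instance that is regular on each side, has degrees at most $\Delta$ and has $|A|=s|B|$, distinguish value $1$ from value at most $\eta$.*

*Proof.* Guruswami, Lin, Ren, Sun and Wu [19] proved that ETH implies the parameterized inapproximability hypothesis. That is, for some $\varepsilon_0>0$, it is not fixed-parameter tractable, in the number of variables, to distinguish satisfiable binary constraint systems from those in which every assignment violates an $\varepsilon_0$-fraction of the constraints.

The usual expander replacement [12] makes the constraint graph regular of constant degree and loses only a constant factor in the gap. The game between constraints and variables is then a label cover instance that is regular on each side and has a constant gap. For such games, the rate at which parallel repetition reduces the value does not depend on the alphabets [28]. So a constant number of repetitions brings the value down to $\eta$. The degrees remain constant, say $\Delta_A$ and $\Delta_B$.

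Finally, take $s\Delta_A$ copies of each vertex of $A$ and $\Delta_B$ copies of each vertex of $B$. Replace each edge by edges between all copies of its ends, with the same map. The left side is now $s$ times as large as the right. The value is unchanged, as one sees by choosing a random copy of each vertex. □

**5.5 Theorem.** *Assume ETH. For every $\rho\ge1$ and $\varepsilon>0$ there is a $c$ such that* DOMINATING SET *has no fixed-parameter $(\lfloor\rho\rfloor+1-\varepsilon)$-approximation on the hereditary class of split graphs of $1$-growth $(c,\rho)$.*

*Proof.* Let $r=\lfloor\rho\rfloor$. Choose $s$ with $(r+1)\frac{s-1}{s+1}>r+1-\varepsilon$. Put $K=2(r+1)s^2$ and $\eta=1/(2srK)$, and take an instance from Lemma 5.4.

We build a set system with one set $S(v,x)$ for each vertex $v$ and each label $x\in\Sigma_v$. Its elements are the pairs $(e,Y)$, where $e=ab$ is an edge and $Y\subseteq\Sigma_a$ has at most $r$ members. The element $(e,Y)$ belongs to exactly the following sets:
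$$S(a,x)\ \text{ for } x\notin Y,\qquad\qquad S(b,y)\ \text{ for } y\in\pi_e(Y).$$
Let $G$ be the incidence graph with the sets made into a clique. It has polynomial size, and its domination number is the minimum size of a cover. Put $k=|A|+|B|=(s+1)|B|$.

Suppose that a labelling satisfies all edges, and choose the $k$ sets corresponding to it. An element $(ab,Y)$ is covered by the set chosen at $a$ if the label of $a$ is outside $Y$. Otherwise it is covered by the set chosen at $b$. So there is a cover of size $k$.

**Claim 1.** *If there is a cover with fewer than $(r+1)(s-1)|B|$ sets, the value exceeds $\eta$.*

Let $L_v$ be the set of labels $x$ for which $S(v,x)$ is in the cover. Since $|A|=s|B|$, more than a $1/s$ fraction of the vertices $a\in A$ have $|L_a|\le r$. Fewer than a $1/(2s)$ fraction of the vertices $b\in B$ have $|L_b|>K$. By regularity, more than a $1/(2s)$ fraction of the edges $e=ab$ have both $|L_a|\le r$ and $|L_b|\le K$.

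For such an edge, $(e,L_a)$ is an element, and no set chosen at $a$ contains it. So $\pi_e(x)\in L_b$ for some $x\in L_a$. Label each vertex $v$ independently by a uniformly random member of $L_v$, or arbitrarily if $L_v$ is empty. Each such edge is satisfied with probability at least $1/(rK)$. This proves the claim.

**Claim 2.** *$G$ has $1$-growth $(c,r)$, where $c$ depends only on $r$ and $\Delta$.*

Let $Z$ be a set of $m$ vertices of $G$. We count the traces $N_1(u)\cap Z$. The vertices of $Z$ contribute at most $m$ traces, so assume $u\notin Z$.

Suppose $u=S(v,x)$. Its trace contains all sets in $Z$. Let $m_v$ be the number of elements of $Z$ that lie on edges at $v$. If $m_v=0$, the trace contains no element. Otherwise, these elements single out at most $rm_v$ labels of $v$, through $Y$ or $\pi_e(Y)$, and all other labels give the same trace. As $\sum_v m_v\le 2m$, the sets contribute at most $1+2(r+1)m$ traces.

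Suppose $u=(e,Y)$ with $e=ab$. Let $m_e$ be the number of sets in $Z$ of the form $S(a,\cdot)$ or $S(b,\cdot)$. If $m_e=0$, the trace is empty. Otherwise, give each $x\in\Sigma_a$ the signature $\{S(a,x),S(b,\pi_e(x))\}\cap Z$. There are at most $m_e+1$ signatures, and the signatures of the members of $Y$ determine the trace. So the edge $e$ contributes at most $(m_e+2)^r\le(3m_e)^r$ traces. As $\sum_e m_e\le\Delta m$, the elements contribute at most $1+(3\Delta m)^r$ traces. This proves the claim.

By Claim 2, $G$ lies in the class. By Claim 1 and the choice of $s$, a fixed-parameter $(r+1-\varepsilon)$-approximation would distinguish value $1$ from value at most $\eta$. This contradicts Lemma 5.4. □

## 6 Other Domination Problems

The approximation carries over to several variants considered in [11]. Let $\mathcal{C}$ have $d$-growth $(c,\rho)$, and put $t=\lfloor\rho\rfloor+1$.

For CONNECTED DISTANCE-$d$ DOMINATING SET we may assume that $G$ is connected. Given a $d$-dominating set $X$, join two of its vertices if they are at distance at most $2d+1$. The resulting graph on $X$ is connected. Adding the paths that correspond to a spanning tree gives a connected $d$-dominating set of size at most $(2d+1)|X|$. This yields the ratio $(2d+1)t$.

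For ROMAN DOMINATION, take $d=1$. The support of a Roman dominating function is a dominating set, and assigning the value $2$ to a dominating set gives a Roman dominating function. This yields the ratio $2t$.

The proof of Theorem 4.4 verifies the size of every Venn region of the guessed solution. It therefore also handles PERFECT CODE, where every vertex must be dominated exactly once, and PARTIAL DOMINATING SET, where a prescribed number of vertices must be dominated. Independence and connectivity of the solution can be checked by $\mathcal{O}(k^2)$ look-ups in the adjacency matrix. We obtain the following.

**6.1 Theorem.** *On every class of bounded $1$-dimension,* CONNECTED DOMINATING SET *and* ROMAN DOMINATION *have fixed-parameter approximations with constant ratio. On every such class,* CONNECTED DOMINATING SET, INDEPENDENT DOMINATING SET, PERFECT CODE *and* PARTIAL DOMINATING SET *are in $W[1]$.*

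Theorem 4.1 also applies directly to geometric covering. Covering given points of $\mathbb{R}^s$ by given semi-algebraic sets of bounded description complexity has a fixed-parameter $(s+1)$-approximation. In the plane, the ratio is thus $3$ for any such family of shapes.

Similarly, visibility regions in a simple polygon have VC-dimension at most $14$ [18]. The visibility regions of the vertices divide the polygon into polynomially many cells. Guarding a simple polygon from its vertices therefore has a fixed-parameter $15$-approximation.

## 7 Conclusion and Further Work

For red-blue distance-$d$ domination on hereditary classes, bounded dimension is the exact condition for fixed-parameter approximability, and it always gives a constant ratio. The growth exponent determines the best ratio that can be guaranteed. Assuming $W[1]\ne W[2]$, bounded dimension is also the exact condition for membership in $W[1]$.

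We have not determined which hereditary classes admit an *exact* fixed-parameter algorithm. Unless $\mathrm{FPT}=W[2]$, Theorem 5.2 confines that question, in its red-blue form, to classes of bounded dimension. There, Theorem 4.4 removes the universal quantifier from the problem, which may be a useful first step.

Corollary 5.3 leaves out the classes that contain all co-bipartite graphs, and for the unannotated problem these behave differently from one another. Dominating set is fixed-parameter tractable on claw-free graphs but $W[2]$-hard on graphs with no induced $K_{1,4}$ [10]. We do not know whether omitting one bipartite graph and one split graph is enough for a fixed-parameter approximation with a ratio depending on $k$.
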